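\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Bp}{Bp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Walls and the real Cremona group]{The abelianisation of the real Cremona group by counting walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zimmermann's description of the abelianisation of $\Bir_\R(\PP^2)$. It requires no presentation of the group.
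\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\Bir_\R(\PP^2)$ for the group of birational self-maps of the real projective plane, and $\Aut_\R(\PP^2)\simeq\PGL_3(\R)$ for its subgroup of linear maps. Over $\C$, the Noether--Castelnuovo theorem implies that the conjugates of the linear maps generate the whole Cremona group, which is therefore perfect.

Over $\R$, more generators are needed. Extending work of Ronga and Vust \cite{RV05}, Blanc and Mangolte \cite{BM14} showed that it is enough to add to the linear maps two quadratic involutions and the standard quintic transformations, whose base-points are three pairs of conjugate points. Zimmermann discovered that these quintic maps survive in the abelianisation. The purpose of this article is to reprove her theorem.

\begin{Thm}[{\cite[Theorem 1.1]{Z18}}]\label{thm main}
\leavevmode
\begin{enumerate}
\item There is an isomorphism
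\[\Bir_\R(\PP^2)/[\Bir_\R(\PP^2),\Bir_\R(\PP^2)]\simeq\bigoplus_{(0,1]}\Z/2\Z,\]
so $\Bir_\R(\PP^2)$ is not perfect.
\item No countable set generates $\Bir_\R(\PP^2)$ together with $\Aut_\R(\PP^2)$.
\item The commutator subgroup of $\Bir_\R(\PP^2)$ equals the normal closure of $\Aut_\R(\PP^2)$. It is a perfect group, and every map of degree at most $4$ belongs to it.
\end{enumerate}
\end{Thm}

We know of two earlier proofs. Both define a homomorphism on generators and check it against a complete list of relations, and most of the work lies in obtaining that list. In \cite{Z18}, it comes from a long case analysis of linear systems. In \cite{Z21}, it comes from the theorem that elementary relations generate all relations between Sarkisov links \cite{LZ20}, followed by a classification of the real elementary relations into six types.

Here the homomorphism is given by a direct formula. The six base-points of a standard quintic transformation determine a class $\beta=2\ell-e_1-\dots-e_6$ in the Picard--Manin lattice, and they also determine an angle in $(0,\pi)$. We show that the angle depends only on the orbit of $\beta$ under $\Bir_\R(\PP^2)$. The hyperplanes orthogonal to the classes in these orbits thus form an invariant family of walls, labelled by angles. The image of a map $f$ records, for each angle, the parity of the number of walls that separate $\ell$ from $f^{-1}\ell$. Apart from standard facts on surfaces, the only result we quote is the generation theorem of \cite{BM14}. It is used once, to determine the kernel.

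Several ingredients have precedents. The parameter that defines the angle is taken from \cite{Z18}, and so is the plan for the kernel: quintic maps with equal parameters have equal classes, and quintic maps preserving a common pencil of conics can be reordered. Counting walls is the classical way to obtain the sign characters of a Coxeter group. Genevois, Lonjou and Urech \cite{GLU23} applied it to Cremona groups, with walls that come from hypersurfaces. The angle is closely related to Cayley's cross-ratios of a cubic surface, which are attached to root subsystems of type $D_4$ \cite{Nar82}. To prove its invariance we use Lazarsfeld--Mukai bundles \cite{Laz86}. The idea of reading a point configuration from a family of rank two bundles on a rational surface goes back to Mukai; see \cite{CCF19}.

Section~\ref{sec basic} recalls the Picard--Manin lattice and defines the angle, and Section~\ref{sec angle} proves its invariance. The homomorphism is constructed in Section~\ref{sec quotient}. In Section~\ref{sec kernel} we compute its kernel and deduce Theorem~\ref{thm main}.

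\section{Basic notions}\label{sec basic}

We put $G:=\Bir_\R(\PP^2)$. Points are complex unless they are called real, and a bar denotes complex conjugation.

\subsection{The Picard--Manin lattice}

Let $\ZZ$ be the direct limit of the groups $\Pic(X_\C)$, where $X\to\PP^2$ runs over the sequences of blow-ups defined over $\R$ (see \cite{Man86,CL13}). It has an orthogonal basis:
\[\ZZ=\Z\ell\oplus\bigoplus_p\Z e_p,\qquad \ell^2=1,\quad e_p^2=-1.\]
Here $\ell$ is the class of a line, $p$ runs over the points of $\PP^2$ and the infinitely near points, and $e_p$ is the class of the total exceptional divisor of $p$. Conjugation fixes $\ell$ and sends $e_p$ to $e_{\bar p}$.

The group $G$ acts on $\ZZ$ by isometries that commute with conjugation. If $\eta$ and $f\eta$ are birational morphisms $X\to\PP^2$, each embeds $\Pic(X_\C)$ in $\ZZ$, and $f$ carries the first embedding to the second. We use the following standard facts.
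\begin{itemize}
\item $f^{-1}\ell=d\ell-\sum n_pe_p$, where $d=\deg f$ and $n_p$ is the multiplicity of $f$ at $p$. The points with $n_p\neq0$ form the finite set $\Bp(f)$ of base-points.
\item $f^{-1}\ell=g^{-1}\ell$ if and only if $fg^{-1}$ is linear.
\item $fe_p=e_{f(p)}$ if $f$ is a local isomorphism at $p\in\PP^2$.
\end{itemize}
For a non-real point $p$, put $\alpha_p:=e_p-e_{\bar p}$.

\begin{Lem}\label{lem alpha}
The group $G$ permutes the classes $\alpha_p$.
\end{Lem}

\begin{proof}
The classes $v$ with $\bar v=-v$ are the integer combinations of the $\alpha_p$. Among them, those with $v^2=-2$ are exactly the $\alpha_p$.
\end{proof}

\subsection{Standard quintic transformations}

A triple $q=(q_1,q_2,q_3)$ of non-real points of $\PP^2$ is \emph{admissible} if no conic contains all six points $q_i,\bar q_i$. No three of these points are then collinear. Indeed, a line $L$ through three of them either is real and contains four of them, or is such that $L\cup\bar L$ contains all six. The blow-up $Y_q$ of the six points is thus a smooth real cubic surface. We put
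\[\beta_q:=2\ell-\sum_{i=1}^3(e_{q_i}+e_{\bar q_i}).\]
This class is fixed by conjugation and satisfies
\begin{equation}\label{eq parity}
\beta_q^2=-2,\qquad \beta_q\equiv\alpha_{q_1}+\alpha_{q_2}+\alpha_{q_3}\pmod{2\ZZ}.
\end{equation}

\begin{Def}[{\cite[Example 3.1]{BM14}}]
The six conics through five of the six points become disjoint $(-1)$-curves on $Y_q$. Contracting them gives a real morphism $Y_q\to\PP^2$, and hence a map $\theta_q\in G$. This map is determined up to composition with a linear map on the left, and is called a \emph{standard quintic transformation}.
\end{Def}

The inverse of $\theta_q$ is the standard quintic transformation of the admissible triple $r=(r_1,r_2,r_3)$, where $r_i$ is the image of the conic that misses $q_i$. We have
\begin{equation}\label{eq theta}
\theta_q^{-1}\ell=\ell+2\beta_q,\qquad\theta_q^{-1}e_{r_i}=e_{q_i}+\beta_q,\qquad\theta_q^{-1}\beta_r=-\beta_q,
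\end{equation}
where the last formula follows from the first two. The map $\theta_q$ is a local isomorphism away from the six conics. This includes all real points, because on $Y_q$ each conic is disjoint from its conjugate.

\begin{Thm}[{\cite[Theorem 1.1]{BM14}}]\label{thm BM}
The linear maps, the standard quintic transformations and the two involutions
\[\sigma_0\colon[x_0:x_1:x_2]\mapsto[x_1x_2:x_0x_2:x_0x_1],\qquad\sigma_1\colon[x_0:x_1:x_2]\mapsto[x_1^2+x_2^2:x_0x_1:x_0x_2]\]
together generate $G$.
\end{Thm}

\subsection{The angle of an admissible triple}

Represent points by vectors of $\C^3$, choosing conjugate vectors for conjugate points, and write $[a,b,c]$ for the determinant. If $q_1,\bar q_1,q_2,\bar q_2$ are four points in general position, put
\[\lambda(q_1,q_2,x):=\frac{[q_1,q_2,x]\,[\bar q_1,\bar q_2,x]}{[q_1,\bar q_2,x]\,[\bar q_1,q_2,x]}.\]
This does not depend on the choice of vectors, and it is invariant under $\Aut_\R(\PP^2)$. As a function of $x$, it is a rational function defined over $\R$. Its fibres are the conics through the four points, and the singular ones lie over $0,1,\infty$.

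For real $x$, the numerator and the denominator are squared absolute values, and each vanishes at one real point. As $\PP^2(\R)$ is connected,
\begin{equation}\label{eq real}
\lambda(q_1,q_2,\PP^2(\R))=[0,\infty].
\end{equation}
If $x$ is not one of the four points, then $(q_1,q_2,x)$ is admissible exactly when $x$ and $\bar x$ lie on different fibres, that is, when $\lambda(q_1,q_2,x)\in\C\setminus\R$.

\begin{Def}
The \emph{angle} of an admissible triple $q$ is $\psi(q):=|\arg\lambda(q)|\in(0,\pi)$.
\end{Def}

Every number in $(0,\pi)$ is the angle of some triple.

\begin{Lem}\label{lem sym}
The angle $\psi(q)$ depends only on the set of six points $q_i,\bar q_i$.
\end{Lem}

\begin{proof}
Exchanging $q_1$ and $q_2$ does not change $\lambda(q)$, and replacing $q_3$ by $\bar q_3$ conjugates it. Since $[\bar q_1,q_2,\bar q_3]$ and $[q_1,q_2,\bar q_3]$ are the conjugates of $[q_1,\bar q_2,q_3]$ and $[\bar q_1,\bar q_2,q_3]$, we also have
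\begin{equation}\label{eq swap}
\lambda(q_1,q_3,q_2)=\frac{[q_1,q_2,q_3]\,[\bar q_1,q_2,\bar q_3]}{[q_1,q_2,\bar q_3]\,[\bar q_1,q_2,q_3]}
=\left|\frac{[q_1,\bar q_2,q_3]}{[\bar q_1,\bar q_2,q_3]}\right|^2\lambda(q_1,q_2,q_3).
\end{equation}
These three operations generate all relabellings.
\end{proof}

\begin{Lem}\label{lem normal}
We can choose $\theta_q$ so that $r_1=q_1$ and $r_2=q_2$. It then preserves the function $\lambda(q_1,q_2,\cdot)$ and fixes the class $2\ell-e_{q_1}-e_{\bar q_1}-e_{q_2}-e_{\bar q_2}$. For any choice of $\theta_q$, we have $\psi(r)=\psi(q)$.
\end{Lem}

\begin{proof}
There is a unique projective transformation sending $(r_1,\bar r_1,r_2,\bar r_2)$ to $(q_1,\bar q_1,q_2,\bar q_2)$. By uniqueness it is real, and we compose $\theta_q$ with it. By \eqref{eq theta}, the map $\theta_q$ now fixes $\ell-e_a-e_b$ for any two distinct points $a,b$ among $q_1,\bar q_1,q_2,\bar q_2$. So it fixes the class of the pencil of conics and preserves each of the three singular members. It therefore acts trivially on the base of the pencil. Finally, $r_3$ is the image of the member through $\bar q_3$, so $\lambda(r)=\overline{\lambda(q)}$.
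\end{proof}

\section{Invariance of the angle}\label{sec angle}

In this section we show that $\psi(q)$ depends only on the $G$-orbit of $\beta_q$. The main step is to identify the bases of two conic fibrations whose fibre classes agree modulo $2$.

\subsection{Comparing two fibrations}

Let $X$ be a smooth projective real surface such that $X_\C$ is rational, and write $\OO$ for $\OO_{X_\C}$.

\begin{Lem}\label{lem bundle}
Let $C\subset X_\C$ be a smooth rational curve with $C^2=0$, and let $E$ be a rank two vector bundle on $X_\C$ with an exact sequence
\begin{equation}\label{eq LM}
0\to\OO^2\to E\to\OO_C(-1)\to0.
\end{equation}
Then $C$ and the isomorphism class of $E$ determine each other. Moreover, $E$ can be defined over $\R$ if and only if $C$ is defined over $\R$ and has a real point.
\end{Lem}

\begin{proof}
Since $H^0(\OO_C(-1))=0$, the first map in \eqref{eq LM} is the evaluation map $H^0(E)\otimes\OO\to E$. So $E$ determines $\OO_C(-1)$, and hence $C$.

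Conversely, the normal bundle of $C$ is trivial, so dualising \eqref{eq LM} gives
\[0\to E^\vee\to\OO^2\to\OO_C(1)\to0.\]
Two sections that generate $\OO_C(1)$ form a basis of its space of sections. Hence $E^\vee$ is the kernel of the evaluation map $H^0(\OO_C(1))\otimes\OO\to\OO_C(1)$.

Both constructions make sense over $\R$. So $E$ can be defined over $\R$ if and only if $C$ is real and carries a real line bundle of degree $1$, which happens exactly when $C$ has a real point.
\end{proof}

By a \emph{ruling} of $X$ we mean a birational morphism $(\lambda,\mu)\colon X_\C\to\PP^1\times\PP^1$ such that $\lambda$ is defined over $\R$. We write $F$ for the class of a fibre of $\lambda$. An \emph{exceptional divisor over $t$} is the scheme-theoretic preimage $A$ of a point $(t,y)$ at which the inverse of the ruling is undefined. The ruling factors through the blow-up of this point, on which the fibre over $t$ consists of two $(-1)$-curves. Their pull-backs are $A$ and $\lambda^*(t)-A$. Therefore
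\begin{equation}\label{eq coh}
\OO(A)\text{ and }\OO(F-A)\text{ have }h^0=1\text{ and }h^1=h^2=0.
\end{equation}

\begin{Lem}\label{lem rulings}
Let $(\lambda,\mu)$ and $(\lambda',\mu')$ be rulings of $X$. For $j=1,2,3$, let $A_j$ and $A_j'$ be exceptional divisors of these rulings over points $t_j$ and $t_j'$, with $t_1\neq t_2$. Suppose that some divisor $D$ defined over $\R$ satisfies
\[F\sim F'+2D,\qquad A_j\sim A_j'+D\quad(j=1,2,3).\]
Then there is $\tau\in\PGL_2(\C)$ with $\tau(t_j')=t_j$ for all $j$, which sends all but finitely many points of $\lambda'(X(\R))$ into $\lambda(X(\R))$.
\end{Lem}

\begin{proof}
\emph{Step 1: a family of bundles.} Let $S$ be the class of a fibre of $\mu'$, and write $\mu'=[s_0:s_1]$ with $s_0,s_1\in H^0(\OO(S))$. For $t\in\PP^1$, let $u_t\in H^0(\OO(F'))$ be an equation of the fibre $F'_t$ of $\lambda'$. Define $E_t$ as the cokernel of
\[(s_0,s_1,u_t)\colon\OO(-S)\longrightarrow\OO^2\oplus\OO(F'-S).\]
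This map vanishes nowhere. So the $E_t$ form an algebraic family of rank two bundles over $\PP^1$, with determinant $\OO(F')$. The map $\OO^2\to E_t$ is injective with cokernel $\OO_{F'_t}(F'-S)$. As $F'\cdot S=1$, the bundle $E_t$ satisfies \eqref{eq LM} with $C=F'_t$ whenever this fibre is smooth.

Fix $j$, and choose the basis $s_0,s_1$ so that $A_j'$ is the scheme $\{s_1=u_{t_j'}=0\}$. This is the zero scheme of the section of $E_{t_j'}$ given by $(1,0,0)$. Hence $\OO(A_j')$ is a subbundle of $E_{t_j'}$, with quotient $\OO(F'-A_j')$. The twisted bundles $W_t:=E_t(D)$ thus have determinant $\OO(F)$, and there are exact sequences
\begin{equation}\label{eq ext}
0\to\OO(A_j)\to W_{t_j'}\to\OO(F-A_j)\to0.
\end{equation}

\emph{Step 2: the map $\tau$.} By \eqref{eq coh} and \eqref{eq ext}, for $t=t_j'$ we have $h^0(W_t)=2$ and $h^1(W_t)=h^2(W_t)=0$. Moreover, for this $t$ the determinant of the evaluation map
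\[\mathrm{ev}_t\colon H^0(W_t)\otimes\OO\to W_t\]
has divisor $A_j+(\lambda^*(t_j)-A_j)=\lambda^*(t_j)$.

By semicontinuity and base change \cite[III.12]{Har77}, the spaces $H^0(W_t)$ form a rank two vector bundle on a Zariski open set containing the $t_j'$. After shrinking this set, $\det\mathrm{ev}_t$ is a non-zero section of $\OO(F)$ for each $t$ in it. Its divisor is a fibre $\lambda^*(\tau(t))$. This defines a rational map $\tau\colon\PP^1\dashrightarrow\PP^1$ with $\tau(t_j')=t_j$. It is not constant, because $t_1\neq t_2$.

\emph{Step 3: $\tau$ has degree one.} For general $t$, the fibre $C=\lambda^*(\tau(t))$ is smooth. Since $\det\mathrm{ev}_t$ vanishes to order one along $C$, the cokernel of $\mathrm{ev}_t$ is a line bundle on $C$. Its Euler characteristic is $\chi(W_t)-2=0$, so it is $\OO_C(-1)$. Thus $W_t$ satisfies \eqref{eq LM} for this curve $C$.

By Lemma~\ref{lem bundle}, for general $t$ the point $\tau(t)$ determines $W_t$, hence $E_t$, hence $t$. So $\tau$ is generically injective, and $\tau\in\PGL_2(\C)$.

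Finally, let $t\in\lambda'(X(\R))$ avoid the finitely many values excluded above. By Lemma~\ref{lem bundle}, the bundle $E_t$ can be defined over $\R$. The same is then true of $W_t=E_t(D)$, and Lemma~\ref{lem bundle} shows that $C$ has a real point.
\end{proof}

\subsection{The orbit of $\beta_q$}

\begin{Prop}\label{prop angle}
Let $q,q'$ be admissible triples and let $g\in G$. If $g\beta_q=\pm\beta_{q'}$, then $\psi(q)=\psi(q')$.
\end{Prop}

\begin{proof}
By \eqref{eq theta} and Lemma~\ref{lem normal}, composing $g$ with $\theta_{q'}$ changes the sign and keeps the angle. So we may assume that $g\beta_q=\beta_{q'}$. By Lemma~\ref{lem alpha} we have $g\alpha_{q_i}=\alpha_{p_i}$ for some points $p_i$. Reducing modulo $2$ and using \eqref{eq parity}, we see that the six points $p_i,\bar p_i$ are the six points $q_i',\bar q_i'$. By Lemma~\ref{lem sym} we may relabel $q'$ so that
\[g\beta_q=\beta_{q'},\qquad g\alpha_{q_i}=\alpha_{q_i'}\quad(i=1,2,3).\]

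On $Y_q$, let $\lambda$ be the morphism $\lambda(q_1,q_2,\cdot)$ and let $\mu$ be the projection from $q_1$. Their fibre classes $F=2\ell-e_{q_1}-e_{\bar q_1}-e_{q_2}-e_{\bar q_2}$ and $\ell-e_{q_1}$ have intersection number $1$, so $(\lambda,\mu)$ is a ruling. It contracts five disjoint $(-1)$-curves, namely the lines joining $q_1$ to $\bar q_1,q_2,\bar q_2$ and the exceptional curves of $q_3,\bar q_3$. As $Y_q$ has Picard number $7$ over $\C$, the ruling is the blow-up of five distinct points. In particular,
\[A_1=\ell-e_{q_1}-e_{q_2},\qquad A_2=\ell-e_{q_1}-e_{\bar q_2},\qquad A_3=e_{q_3}\]
are the classes of exceptional divisors over $0$, $\infty$ and $\lambda(q)$. They satisfy
\begin{equation}\label{eq D4}
F-2A_1=\alpha_{q_1}+\alpha_{q_2},\qquad F-2A_2=\alpha_{q_1}-\alpha_{q_2},\qquad F-2A_3=\beta_q-\alpha_{q_3}.
\end{equation}
Define $\lambda',\mu',F',A_j'$ on $Y_{q'}$ in the same way.

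Choose a smooth projective real surface $X$ that resolves the map $Y_q\dashrightarrow Y_{q'}$ induced by $g$, and pull both rulings back to $X$. By \eqref{eq D4}, we have $F-2A_j=F'-2A_j'$ in $\Pic(X_\C)$ for each $j$. This group has no torsion, so $D:=A_j-A_j'$ does not depend on $j$, and $2D=F-F'$. It follows that $\bar D=D$. Hence $D$ is an integer combination of $\ell$, of classes $e_p$ with $p$ real, and of classes $e_p+e_{\bar p}$. It is therefore represented by a divisor defined over $\R$.

Lemma~\ref{lem rulings} gives $\tau\in\PGL_2(\C)$ that fixes $0$ and $\infty$ and sends $\lambda(q')$ to $\lambda(q)$. So $\tau(t)=\rho t$ for some $\rho\in\C^*$. By \eqref{eq real} we have $\lambda(X(\R))=\lambda'(X(\R))=[0,\infty]$, and thus $\rho>0$. Hence $\lambda(q)$ and $\lambda(q')$ have the same argument.
\end{proof}

\section{A quotient of $\Bir_\R(\PP^2)$}\label{sec quotient}

A \emph{root} is a class $\beta=\pm g\beta_q$ with $g\in G$ and $q$ admissible, and a \emph{wall} is a pair of opposite roots. By Proposition~\ref{prop angle}, the formula $\psi(\pm g\beta_q):=\psi(q)$ gives a well-defined $G$-invariant function on the set of walls.

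Let $\beta=a\ell-\sum m_pe_p$ be a root. By \eqref{eq parity} and Lemma~\ref{lem alpha}:
\begin{itemize}
\item $a$ is even, $m_{\bar p}=m_p$, and $\sum m_p^2=a^2+2$;
\item exactly six of the $m_p$ are odd, and they belong to non-real points.
\end{itemize}
In particular $|\beta\cdot\ell|=|a|\geq2$. As $G$ permutes the roots, $|\beta\cdot u|\geq2$ for every $u$ in the orbit $G\ell$.

\begin{Def}
For $u,v\in G\ell$, let $\Sigma(u,v)$ be the set of walls $\pm\beta$ that \emph{separate} $u$ and $v$, in the sense that $(\beta\cdot u)(\beta\cdot v)<0$.
\end{Def}

\begin{Lem}\label{lem finite}
For every $f\in G$, the set $\Sigma(\ell,f^{-1}\ell)$ is finite. It is empty if $\deg f\leq4$, and it consists of the single wall $\pm\beta_q$ if $f=\theta_q$.
\end{Lem}

\begin{proof}
Write $f^{-1}\ell=d\ell-\sum n_pe_p$, so that $\sum n_p^2=d^2-1$. A separating wall contains a root $\beta=a\ell-\sum m_pe_p$ with $a\geq2$ and $b:=-\beta\cdot f^{-1}\ell\geq2$. Then $\sum m_pn_p=ad+b$, and the Cauchy--Schwarz inequality gives
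\begin{equation}\label{eq CS}
(ad+b)^2\leq(d^2-1)\sum_{p\in\Bp(f)}m_p^2\leq(d^2-1)(a^2+2).
\end{equation}
The outer inequality says that
\[a^2+b^2+2abd\leq2d^2-2.\]
This bounds $a$, and hence the $m_p$. It also gives $8+8d\leq2d^2-2$, that is, $d\geq5$. If $d=5$, then $a=b=2$ and equality holds throughout \eqref{eq CS}, so $(m_p)$ is a positive multiple of $(n_p)$. For $f=\theta_q$ this forces $\beta=\beta_q$, and $\beta_q$ does separate $\ell$ from $\ell+2\beta_q$.

For finiteness, it remains to confine the support of $\beta$. The first inequality in \eqref{eq CS} gives $\sum_{p\in\Bp(f)}m_p^2>a^2$, so $\sum_{p\notin\Bp(f)}m_p^2\leq1$. This last sum is even, because odd coefficients come in conjugate pairs and $\Bp(f)$ is stable under conjugation. So $m_p=0$ outside $\Bp(f)$.
\end{proof}

For $\psi\in(0,\pi)$, let $\varepsilon_\psi$ be the corresponding basis vector of $\bigoplus_{(0,\pi)}\Z/2\Z$.

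\begin{Prop}\label{prop quotient}
The map
\[\varphi\colon G\longrightarrow\bigoplus_{(0,\pi)}\Z/2\Z,\qquad f\longmapsto\sum_{\pm\beta\,\in\,\Sigma(\ell,f^{-1}\ell)}\varepsilon_{\psi(\beta)}\]
is a surjective homomorphism. It vanishes on all maps of degree at most $4$, and $\varphi(\theta_q)=\varepsilon_{\psi(q)}$.
\end{Prop}

\begin{proof}
No root is orthogonal to a point of $G\ell$. Hence $\Sigma(u,w)$ is the symmetric difference of $\Sigma(u,v)$ and $\Sigma(v,w)$ for all $u,v,w\in G\ell$. In particular,
\[\Sigma\bigl(\ell,(fg)^{-1}\ell\bigr)=\Sigma(\ell,g^{-1}\ell)\ \triangle\ g^{-1}\Sigma(\ell,f^{-1}\ell).\]
Since $\psi$ is $G$-invariant, $\varphi(fg)=\varphi(f)+\varphi(g)$. The other claims follow from Lemma~\ref{lem finite}.
\end{proof}

\section{The kernel of the quotient}\label{sec kernel}

Let $N$ be the normal closure of $\Aut_\R(\PP^2)$ in $G$, and let $c(q)$ be the class of $\theta_q$ in $G/N$. This class depends only on the six points $q_i,\bar q_i$, and it does not change when a real linear map is applied to them. We show that the $c(q)$ are commuting involutions which depend only on $\psi(q)$. This will give $\ker\varphi=N$.

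\subsection{Quadratic maps}

We use affine coordinates $(x,y)=[x:y:1]$, and put $z=x+iy$ and $w=x-iy$. Each $m\in\PGL_2(\C)$ defines a real birational map
\[g_m\colon(z,w)\longmapsto(m(z),\bar m(w)).\]
If $m$ is affine, then $g_m$ is linear and fixes $[1:i:0]$. If $m(z)=1/z$, then $g_m(x,y)=(x,-y)/(x^2+y^2)$. Hence, for every non-affine $m$, the map $g_m$ is quadratic, and its base-points are $[1:\pm i:0]$ and one real point.

\begin{Lem}\label{lem quad}
The group $N$ contains $\sigma_0$ and every quadratic map whose base-points are a real point and two non-real conjugate points of $\PP^2$. In particular it contains $\sigma_1$ and all the $g_m$.
\end{Lem}

\begin{proof}
The substitution $(x,y)\mapsto(\frac{x-1}{x+1},\frac{y-1}{y+1})$ conjugates $\sigma_0\colon(x,y)\mapsto(1/x,1/y)$ to the linear map $(x,y)\mapsto(-x,-y)$.

The homomorphism $\PGL_2(\C)\to G/N$ given by $m\mapsto g_m$ kills the affine maps. Since $\PGL_2(\C)$ is simple, it is trivial. Finally, $\Aut_\R(\PP^2)$ acts transitively on non-collinear triples made of a real point and two conjugate points. So every quadratic map in the statement equals $g_{1/z}$ up to linear maps on both sides.
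\end{proof}

\subsection{The classes of the quintic maps}

\begin{Lem}\label{lem lambda}
If $\lambda(q)=\lambda(q')$, then $c(q)=c(q')$.
\end{Lem}

\begin{proof}
After applying linear maps, we may assume that $q_3=q_3'=[1:i:0]$. The remaining points then lie in the affine plane, where $[a,b,q_3]=-i\,(z(a)-z(b))$. So $\lambda(q)$ is a cross-ratio of the four distinct numbers $z(q_1),z(\bar q_1),z(q_2),z(\bar q_2)$, and likewise for $q'$. Hence some $m\in\PGL_2(\C)$ sends the first quadruple to the second. Since $w(a)=\overline{z(\bar a)}$, the map $g:=g_m$ is a local isomorphism at $q_1$ and $q_2$, and sends them to $q_1'$ and $q_2'$. If $m$ is affine, we are done.

Otherwise $g^{-1}\ell=2\ell-e_{q_3}-e_{\bar q_3}-e_o$ for a real point $o$. The map $g$ preserves the pencils $z=\mathrm{const}$ and $w=\mathrm{const}$, so it fixes their classes $\ell-e_{q_3}$ and $\ell-e_{\bar q_3}$. Therefore $g\beta_q=\beta_{q'}$. For $k:=\theta_{q'}g\theta_q^{-1}$, the formulas \eqref{eq theta} give
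\begin{align*}
k^{-1}\ell=\theta_qg^{-1}(\ell+2\beta_{q'})&=\theta_q(2\ell-e_{q_3}-e_{\bar q_3}+2\beta_q)-\theta_qe_o\\
&=2\ell-e_{r_3}-e_{\bar r_3}-e_{\theta_q(o)}.
\end{align*}
By Lemma~\ref{lem quad}, both $k$ and $g$ lie in $N$. Hence $c(q')=c(q)$.
\end{proof}

From now on, fix four points $q_1,\bar q_1,q_2,\bar q_2$ in general position. For $t\in\C\setminus\R$, let $C_t$ be the smooth conic $\lambda(q_1,q_2,\cdot)=t$ with these four points removed. The triple $(q_1,q_2,x)$ is admissible for every $x\in C_t$.

\begin{Lem}\label{lem psi}
The class $c(q)$ depends only on $\psi(q)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem lambda}, we can write $c(q)=\gamma(\lambda(q))$ for a function $\gamma\colon\C\setminus\R\to G/N$. Replacing $q_3$ by $\bar q_3$ shows that $\gamma(\bar t)=\gamma(t)$.

Let $t\in\C\setminus\R$ and $\rho>0$. The function $x\mapsto[q_1,\bar q_2,x]/[\bar q_1,\bar q_2,x]$ is the projection from $\bar q_2$, so it maps the closure of $C_t$ isomorphically onto $\PP^1$. Its absolute value therefore equals $\sqrt\rho$ at some $x\in C_t$. By \eqref{eq swap}, we have $\lambda(q_1,x,q_2)=\rho t$. The triples $(q_1,q_2,x)$ and $(q_1,x,q_2)$ define the same six points, so $\gamma(\rho t)=\gamma(t)$.
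\end{proof}

We write $c_\psi$ for the class $c(q)$ of any triple of angle $\psi$.

\begin{Lem}\label{lem commute}
The elements $c_\psi$ commute with each other and satisfy $c_\psi^2=1$.
\end{Lem}

\begin{proof}
The inverse of $\theta_q$ is a standard quintic transformation with the same angle (Lemma~\ref{lem normal}), so $c_\psi^{-1}=c_\psi$.

Take two distinct angles $\psi_1,\psi_2$, and put $s=e^{i\psi_1}$ and $t=e^{i\psi_2}$. For $x\in C_s\cup C_t$, let $\beta_x$ and $\theta_x$ be the root and the quintic map of $(q_1,q_2,x)$, with $\theta_x$ chosen as in Lemma~\ref{lem normal}.

For $x\in C_s$, the six conics contracted by $\theta_x$ vary continuously with $x$. None of them contains $C_t$, because $t\neq s,\bar s$. So the pairs $(x,y)$ for which $y$ avoids these conics form a dense open subset of $C_s\times C_t$ in the Euclidean topology. The same holds with the roles of $x$ and $y$ exchanged. We can therefore choose $(x,y)$ so that $\theta_x$ is a local isomorphism at $y$, and $\theta_y$ is a local isomorphism at $x$.

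By Lemma~\ref{lem normal}, the point $y':=\theta_x(y)$ lies on $C_t$, and $\theta_x\beta_y=\beta_{y'}$. Hence
\[(\theta_{y'}\theta_x)^{-1}\ell=\theta_x^{-1}(\ell+2\beta_{y'})=\ell+2\beta_x+2\beta_y.\]
By symmetry, $x':=\theta_y(x)$ lies on $C_s$, and $(\theta_{x'}\theta_y)^{-1}\ell$ is the same class. So $\theta_{y'}\theta_x$ and $\theta_{x'}\theta_y$ differ by a linear map, and $c_{\psi_2}c_{\psi_1}=c_{\psi_1}c_{\psi_2}$.
\end{proof}

\subsection{The kernel is equal to $N$}

\begin{Prop}\label{prop kernel}
The homomorphism $\varphi$ induces an isomorphism $G/N\simeq\bigoplus_{(0,\pi)}\Z/2\Z$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop quotient}, the map $\varphi$ factors through $G/N$ and sends $c_\psi$ to $\varepsilon_\psi$. By Lemma~\ref{lem commute}, the rule $\varepsilon_\psi\mapsto c_\psi$ defines a homomorphism in the other direction. The $c_\psi$ generate $G/N$, by Theorem~\ref{thm BM} and Lemmas~\ref{lem quad} and~\ref{lem psi}. So the two homomorphisms are inverse to each other.
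\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
The group $\PGL_3(\R)$ is perfect, and $N$ is generated by conjugates of it, so $N=[N,N]\subset[G,G]$. As $G/N$ is abelian, $[G,G]=N=\ker\varphi$. This kernel contains all maps of degree at most $4$ by Proposition~\ref{prop quotient}, which proves (3). Part (1) follows from Proposition~\ref{prop kernel}, since $(0,\pi)$ and $(0,1]$ have the same cardinality. For (2), the subgroup generated by $\Aut_\R(\PP^2)$ and a countable set has countable image under $\varphi$, whereas $\varphi(G)$ is uncountable.
\end{proof}

\begin{Rmk}
For $q_1=[1:i:0]$ and $q_2=[0:1:i]$, the function $\lambda(q_1,q_2,\cdot)$ is the reciprocal of the fibration $\pi_\circ$ of \cite{Z18}. In the version of that paper that we consulted, the factor in \eqref{eq swap} is computed to be negative, and the parameters $t$ and $-t$ are identified as a result. We find a positive factor, and Proposition~\ref{prop kernel} shows that $c_\psi\neq c_{\pi-\psi}$ for $\psi\neq\pi/2$. This changes the explicit indexing of the summands, but not the statement of Theorem~\ref{thm main}.
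\end{Rmk}

\begin{thebibliography}{GLU23}

\bibitem[BM14]{BM14}
J.~Blanc and F.~Mangolte, \emph{Cremona groups of real surfaces}, in: Automorphisms in birational and affine geometry, Springer Proc. Math. Stat. 79, Springer, 2014, 35--58.

\bibitem[CL13]{CL13}
S.~Cantat and S.~Lamy, \emph{Normal subgroups in the Cremona group}, Acta Math. 210 (2013), 31--94.

\bibitem[CCF19]{CCF19}
C.~Casagrande, G.~Codogni and A.~Fanelli, \emph{The blow-up of $\PP^4$ at $8$ points and its Fano model, via vector bundles on a del Pezzo surface}, Rev. Mat. Complut. 32 (2019), 475--529.

\bibitem[GLU23]{GLU23}
A.~Genevois, A.~Lonjou and C.~Urech, \emph{On a theorem by Lin and Shinder through the lens of median geometry}, arXiv:2312.05197.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[LZ20]{LZ20}
S.~Lamy and S.~Zimmermann, \emph{Signature morphisms from the Cremona group over a non-closed field}, J. Eur. Math. Soc. 22 (2020), 3133--3173.

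\bibitem[Laz86]{Laz86}
R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.

\bibitem[Man86]{Man86}
Yu.~I.~Manin, \emph{Cubic forms}, second edition, North-Holland, 1986.

\bibitem[Nar82]{Nar82}
I.~Naruki, \emph{Cross ratio variety as a moduli space of cubic surfaces}, Proc. London Math. Soc. (3) 45 (1982), 1--30.

\bibitem[RV05]{RV05}
F.~Ronga and T.~Vust, \emph{Diffeomorfismi birazionali del piano proiettivo reale}, Comment. Math. Helv. 80 (2005), 517--540.

\bibitem[Zim18]{Z18}
S.~Zimmermann, \emph{The Abelianization of the real Cremona group}, Duke Math. J. 167 (2018), 211--267; arXiv:1510.08705.

\bibitem[Zim21]{Z21}
S.~Zimmermann, \emph{The real plane Cremona group is an amalgamated product}, Ann. Inst. Fourier 71 (2021), 1023--1045.

\end{thebibliography}

\end{document}
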